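\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\g}{\gamma}
\newcommand{\gc}{\gamma_\circ}
\newcommand{\eps}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\frh}{\mathfrak h}
\newcommand{\fre}{\mathfrak e}

\begin{document}

\title{Stability of the circular soft quantum ring in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operator $-\Delta-\mu$ in $\R^n$, where the measure $\mu$ is
obtained by carrying a fixed attractive profile along a closed curve of given
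length. Exner and Lotoreichik proved that for $n=2$ the circle maximizes the
lowest eigenvalue, and conjectured that it is the only maximizer. We confirm
this with an explicit remainder and extend the inequality to higher dimensions
in two settings. In the first, the profile is an arbitrary radial measure whose
width is small in terms of the length and a curvature bound, uniformly in the
coupling. In the second, the profile is a radially non-increasing well, as wide
as the smallest radius of curvature. In both settings the tube may overlap
itself, and the eigenvalue deficit controls the squared $H^1$-distance of the
curve from a circle. The exponent two is optimal.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle guided along a curve feels the bending of the curve as an
additional attraction. For a closed guide of prescribed length one therefore
expects the circle to bind least. This is known for planar Dirichlet strips
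\cite{EHL99}, and for singular interactions supported on loops in the plane
\cite{EHL06} and in space \cite{BFKLR}. In a \emph{soft} guide \cite{E20} the
particle is held by a potential channel of positive width, so that the shape of
the cross-section and tunnelling both play a role. Exner and Lotoreichik
\cite{EL} treated soft rings in the plane. They showed that the circle maximizes
the lowest eigenvalue for every attractive transversal measure, and conjectured
that the inequality is strict for all other curves. Later work deals with
infinite soft guides in three dimensions \cite{E22,ES26} and with wells placed
on a circle \cite{E23}. We have not found an isoperimetric inequality for soft
rings outside the plane in the literature.

The argument of \cite{EL} transplants the ground state of the circular ring by
means of the signed distance to the curve. A space curve has no signed distance.
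The unsigned distance cannot replace it, because the ground state of the
circular ring distinguishes the inner side of the tube from the outer one.

To describe our results, let $\lambda_1(\g)$ be the bottom of the spectrum for a
loop $\g$ of length $2\pi$, and let $\gc$ be the unit circle. Other lengths are
recovered by scaling. We prove inequalities of the form
\begin{equation}\label{eq:intro}
 \lambda_1(\g)\le\lambda_1(\gc)-c\,\D(\g),\qquad
 \D(\g):=1-\frac1{8\pi^2}\iint|\g(s)-\g(s')|^2\dd s\dd s'.
\end{equation}
The deficit $\D(\g)$ is comparable to the squared $H^1$-distance of $\g$ from
the set of unit circles.

Theorem~\ref{thm1} gives \eqref{eq:intro} in the setting of \cite{EL} and
settles the conjecture made there. It only requires keeping a term that is
discarded in their proof. The two other results need different methods.
Theorem~\ref{thm2} establishes \eqref{eq:intro} for $n\ge3$ and all radial
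profile measures of small width, including $\delta$-shells and multiple wells.
Neither the admissible width nor the constant depends on the profile, apart from
a factor $\min\{1,|\lambda_1(\gc)|\}$. Theorem~\ref{thm3} removes the smallness
assumption for non-increasing profiles. We do not settle the remaining case of
wide non-monotone profiles in dimension $n\ge3$; see Remark~\ref{rem:open}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the setting and Section~\ref{sec:main} contains
the statements. The three tools are developed next: parallel coordinates in
Section~\ref{sec:parallel}, transplantation along space curves in
Section~\ref{sec:trans}, and reflections in Section~\ref{sec:refl}. They are put
together in Section~\ref{sec:proofs}. Appendix~\ref{app} constructs a moving
frame.

\section{Preliminaries}\label{sec:prelim}

\subsection{Loops and tubes}
Let $n\ge2$ and $\T=\R/2\pi\mathbb Z$. For $b\in(0,1)$ put
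\[
 \A_b:=\{\g\in W^{2,\infty}(\T;\R^n)\colon |\g'|=1,\ |\g''|\le1/b\}.
\]
Self-intersections are allowed. A \emph{frame} along $\g$ is a periodic
Lipschitz family of linear isometries $N(s)\colon\R^{n-1}\to\g'(s)^\perp$. For
$y\in\R^{n-1}$ we set
\begin{equation}\label{eq:X}
 X(s,y):=\g(s)+N(s)y,\qquad h:=1-\g''\cdot Ny,\qquad \Omega:=N^\top N'.
\end{equation}
The matrix $\Omega$ is antisymmetric, $\partial_sX=h\g'+N\Omega y$, and $h$ is
the Jacobian of $X$. We write $B_r$ for the open ball of radius $r$ about the
origin of $\R^{n-1}$, and $e=(1,0,\dots,0)\in\R^{n-1}$. For the circle
$\gc(s)=(\cos s,\sin s,0,\dots,0)$ we use
\[
 N_\circ(s)y=y_1\gc(s)+(0,0,y_2,\dots,y_{n-1}),\qquad
 X_\circ=\gc+N_\circ y,\qquad \rho:=1+y_1 .
\]
Functions invariant under rotations of the $(x_1,x_2)$-plane are regarded,
through $X_\circ$, as functions of $y$.

For $x\in\R^n$ let $S(x):=\{s\in\T\colon|x-\g(s)|<b\}$. We call $s\in S(x)$ a
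\emph{foot point} of $x$ if $x-\g(s)\perp\g'(s)$.

\begin{lem}\label{lem:foot}
Let $\g\in\A_b$ and $x,x'\in\R^n$.
\begin{itemize}
\item[(i)] Every component of $S(x)$ is an arc on which $|x-\g|^2$ is strictly
convex. It contains exactly one foot point, which is the minimum point.
\item[(ii)] The intersection of a component of $S(x)$ with $S(x')$ is connected.
\item[(iii)] Distinct foot points of $x$ are at distance at least $b$ in $\T$.
\end{itemize}
\end{lem}
\begin{proof}
On $S(x)$ we have $\frac12(|x-\g|^2)''\ge1-|x-\g|/b>0$. This excludes $S(x)=\T$
and gives (i). For (ii), let $[s_1,s_2]\subset S(x)$ with $s_1,s_2\in S(x')$,
and put $x_t=(1-t)x+tx'$ for $t\in[0,1]$. There is $r<b$ with
$|x_t-\g(s_j)|\le r$ for all $t$ and $j=1,2$. By (i), the continuous function
$t\mapsto\max_{[s_1,s_2]}|x_t-\g|$ takes no value in $(r,b)$. It is less than
$b$ at $t=0$, hence also at $t=1$. Finally, two foot points $s_1,s_2$ at
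distance less than $b$ lie in one component of $S(\g(s_1))$. By (ii) they lie in
one component of $S(x)$, so they coincide.
\end{proof}

By the convexity in (i), foot points depend on $x$ in a locally Lipschitz way.
Thus $X$ is locally bi-Lipschitz on $\T\times B_b$, and by (iii) its
multiplicity is at most $2\pi/b$. The next lemma is the classical Fourier
argument of Hurwitz.

\begin{lem}\label{lem:D}
Let $\g\colon\T\to\R^n$ have unit speed. After a Euclidean isometry,
$\int\g=0$ and
\[
 0\le2\pi\D(\g)=\int_\T(1-|\g|^2)\le\int_\T|\g'-\gc'|^2\le C\D(\g)
\]
with an absolute constant $C$. If $\g$ is a planar Jordan curve enclosing the
area $A$, then $\pi-A\ge\frac\pi2\D(\g)$.
\end{lem}
\begin{proof}
Write $\g=\sum_{j\ne0}c_j\mathrm e^{\mathrm ijs}$. Then $\sum j^2|c_j|^2=1$ and
$\D=\sum(j^2-1)|c_j|^2$. Hence
$\D\le\sum_{|j|\ge2}j^2|c_j|^2\le\frac43\D$. The modes $j=\pm1$ add up to
$\g_1=p\cos(s-s_0)+q\sin(s-s_0)$, where $p\perp q$ for a suitable $s_0$. Since
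$|\g_1'|^2\le2$ and $\bigl||\g_1'|-1\bigr|\le|\g'-\g_1'|$, we get
$\int(|\g_1'|^2-1)^2\le C\D$. Therefore $(|p|-1)^2+(|q|-1)^2\le C\D$, and
replacing $p,q$ by orthogonal unit vectors in the same directions gives the
required circle. Lastly, $A\le\frac12\int|\g|\le\pi\sqrt{1-\D}$.
\end{proof}

\subsection{The measures}
A \emph{radial profile of width $a$} is a finite positive measure $\mu_\bot$ on
$\overline{B_a}$ that is invariant under orthogonal maps and has a bounded
density in some neighbourhood of the origin. The last condition serves only to
make the quadratic form well defined. For $\g\in\A_b$ we define $\mu_\g$ by
\begin{equation}\label{eq:mu}
 \int f\dd\mu_\g:=\int_\T\int f(X(s,y))\,h(s,y)\dd\mu_\bot(y)\dd s .
\end{equation}
This does not depend on the frame. We assume that $a<b$, or that $a=b$ and the
whole profile has a bounded density. If $\mathrm d\mu_\bot=w(|y|)\dd y$, the
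area formula shows that $\mu_\g$ has the density
\begin{equation}\label{eq:V}
 V(x)=\sum_{s\text{ foot point of }x}w(|x-\g(s)|).
\end{equation}
For an embedded tube this is $w(\operatorname{dist}(x,\g))$. Where the tube
overlaps itself, the wells add up. For $n=2$ we also use \eqref{eq:mu} with
non-symmetric profiles, as in Hypothesis~\ref{hyp}.

\subsection{The Hamiltonian}
The operator $-\Delta-\mu_\g$ is defined by the form
\[
 \frh_\g[u]:=\|\nabla u\|^2-\int|u|^2\dd\mu_\g,\qquad u\in H^1(\R^n).
\]
The part of $\mu_\bot$ with bounded density produces a bounded potential. For
the remaining part, the one-dimensional Sobolev inequality on the normal rays
bounds the potential energy by
$\eps\|\nabla u\|^2+C_\eps\|u\|^2_{L^2(\mathcal B)}$, with any $\eps>0$ and a
fixed ball $\mathcal B$. So $H^1(\R^n)\to L^2(\mu_\g)$ is compact. The form is
therefore closed and semibounded, and the essential spectrum is $[0,\infty)$;
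compare \cite[Sec.~2]{EL}. We denote the bottom of the spectrum by
$\lambda_1(\g)\le0$. For $n\ge3$ it may be zero.

For $K>0$ let $\fre_K[u]:=\|\nabla u\|^2+K^2\|u\|^2$, and let
\begin{equation}\label{eq:G}
 G_K(x)=\int_0^\infty(4\pi t)^{-n/2}\mathrm e^{-|x|^2/4t-K^2t}\dd t
\end{equation}
be the kernel of $(-\Delta+K^2)^{-1}$. Whenever $\lambda_1(\gc)<0$ we write
$\lambda_1(\gc)=-k^2$ with $k>0$. This eigenvalue is simple. Its positive
eigenfunction $U=G_k*(U\mu_{\gc})$ is consequently a function of $y$.

\section{Main results}\label{sec:main}

We begin with the planar setting of \cite{EL}.

\begin{hyp}\label{hyp}
Let $\g$ be a $C^2$ Jordan curve in $\R^2$ of length $2\pi$, enclosing the area
$A$, and let $N$ be its outer normal. Let $\mu_\bot\ne0$ be a finite positive
measure on $[-d_-,d_+]$, where $d_\pm>0$. Assume that $X$ is injective and
$h>0$ on $\T\times[-d_-,d_+]$.
\end{hyp}

In this situation $\lambda_1(\gc)<0$ by \cite[Sec.~2]{EL}.

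\begin{thm}\label{thm1}
Assume Hypothesis~\ref{hyp}. Let $U_0>0$ be the value of the $L^2$-normalized
ground state $U$ at the centre of the circle. Then
\[
 \lambda_1(\g)\le\lambda_1(\gc)-|\lambda_1(\gc)|\,U_0^2\,(\pi-A).
\]
In particular, $\lambda_1(\g)<\lambda_1(\gc)$ unless $\g$ is a circle.
\end{thm}

The second result concerns general profiles in higher dimensions.

\begin{thm}\label{thm2}
Let $n\ge3$ and $b\in(0,1)$. There are $a_0,c>0$, depending only on $n$ and $b$,
such that for every radial profile of width $a\le a_0$ and every $\g\in\A_b$,
\[
 \lambda_1(\g)\le\lambda_1(\gc)-c\min\{1,|\lambda_1(\gc)|\}\,\D(\g).
\]
\end{thm}

In the proof, the part of $U$ near the circle is moved to $\g$ in a suitable
frame and then tilted by the normal component of the position vector. This
suffices when $U$ is concentrated near the curve. Weakly bound states in
dimensions three and four are not. For them we split the resolvent kernel, and
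treat its long-range part by convexity and a chord inequality, following the
idea of \cite{Lu,ACFGH,EHL06}.

For monotone profiles the width may be as large as the smallest radius of
curvature, beyond which the Jacobian in \eqref{eq:mu} changes sign.

\begin{thm}\label{thm3}
Let $n\ge2$, $b\in(0,1)$, and $\mathrm d\mu_\bot=w(|y|)\dd y$, where $w$ is
bounded, non-increasing, and zero on $[b,\infty)$. If $\lambda_1(\gc)<0$, there
is $c=c(n,b,w)>0$ such that
\[
 \lambda_1(\g)\le\lambda_1(\gc)-c\,\D(\g)\qquad\text{for all }\g\in\A_b .
\]
\end{thm}

Here the proof reflects an arc of $\g$ in a supporting hyperplane. These
reflections are the smooth counterpart of the Erd\H os--Nagy flips of polygons
\cite{N39}. Lengthening all chords in order to reach a convex planar curve is a
known device for knot energies; see \cite{Sa}, \cite[Thm.~8.4]{FHW} and
\cite{ACFGH}. Our spectral estimate for one reflection is a quantitative
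relative of polarization \cite{BS}.

In the settings of both theorems, if the circular ring has a bound state, then
so does every ring, and the circle is the unique maximizer.

\begin{remark}
The power of the deficit cannot be lowered in any of the three theorems. Let
$\g_t$ be the ellipse of length $2\pi$ with axis ratio $1+t$. For small $t$,
extend $X\circ X_\circ^{-1}$ from the tube to diffeomorphisms of $\R^n$ that are
smooth in $t$ and equal the identity outside a ball. The pulled-back forms
depend smoothly on $t$, and hence so does the simple eigenvalue
$\lambda_1(\g_t)$. It is maximal at $t=0$, so
$\lambda_1(\gc)-\lambda_1(\g_t)=O(t^2)$. On the other hand, $\D(\g_t)\ge ct^2$
by Lemma~\ref{lem:D}.
\end{remark}

\begin{remark}\label{rem:open}
We expect $\lambda_1(\g)\le\lambda_1(\gc)$ for $n\ge3$, all $\g\in\A_b$, and all
radial profiles of width $a<b$. For non-monotone profiles with $a_0<a<b$ we have
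no proof of this.
\end{remark}

\section{The method of parallel coordinates}\label{sec:parallel}

The test function below is that of \cite{EL}. The method, including the
bookkeeping of the missing area, goes back to Payne and Weinberger \cite{PW}.
Write $x=(x',z)\in\R^2\times\R^{n-2}$ and, in this section only, $U=U(\rho,z)$
with $\rho=|x'|$.

\begin{prop}\label{prop:planar}
Assume either Hypothesis~\ref{hyp}, or that $\mu_\bot$ is as in
Theorem~\ref{thm3} and $\g\in\A_b$ is a convex Jordan curve in the plane $z=0$
enclosing the area $A$. In the second case put $d_\pm=b$. If
$\lambda_1(\gc)=-k^2<0$ and $\|U\|=1$, then
\[
 \lambda_1(\g)\le-k^2-k^2m(\pi-A),\qquad
 m:=\inf_{\rho<1-d_-}\int_{\R^{n-2}}U(\rho,z)^2\dd z>0 .
\]
For $n=2$ the integration over $z$ is omitted.
\end{prop}
\begin{proof}
Let $t(x')$ be the signed distance to $\g$, negative inside. Then $t\ge-1$. By
the co-area formula, the image of planar Lebesgue measure under $1+t$ is
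$\Lambda(\rho)\dd\rho$, where $\Lambda$ is the length of the level set. We have
\[
 \Lambda(\rho)\le2\pi\rho\ \text{ a.e.},\qquad
 \Lambda(\rho)=2\pi\rho\ \text{ on }(1-d_-,1+d_+),\qquad\int_0^1\Lambda=A .
\]
Under Hypothesis~\ref{hyp} the inequality is the standard bound for parallel
curves; see \cite[Prop.~A.1]{Sav} and \cite[Sec.~5]{EL}. In the convex case it
follows from Steiner's formula and the monotonicity of the perimeter of convex
sets. The equality holds because $t$ coincides with the normal coordinate on the
strip and the total curvature is $2\pi$. In the convex case the coincidence is
Blaschke's rolling theorem: the support function $p$ satisfies $p''+p\ge b$ as a
distribution, so $p-b$ is again a support function.

Put $u(x)=U(1+t(x'),z)$. The facts just listed give $u\in H^1(\R^n)$,
$\|u\|\le1$, and $\int u^2\dd\mu_\g=\int U^2\dd\mu_{\gc}$. Subtracting
$\frh_{\gc}[U]+k^2\|U\|^2=0$, we obtain
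\[
 \frh_\g[u]+k^2\|u\|^2=-\iint(|\nabla U|^2+k^2U^2)(2\pi\rho-\Lambda)\dd\rho\dd z
 \le-k^2m(\pi-A).
\]
The min-max principle concludes the proof.
\end{proof}

\section{Transplantation along a space curve}\label{sec:trans}

In this section $n\ge3$, $\g\in\A_b$ and $\lambda_1(\gc)=-k^2<0$. Constants
$C,c>0$, and those implied by $O(\cdot)$, depend only on $n$ and $b$ unless a
subscript indicates otherwise. We place $\g$ as in Lemma~\ref{lem:D} and put
\[
 \D:=\D(\g),\qquad\delta:=\g-\gc,\qquad\tau(s):=|\delta'(s)|+\sqrt\D .
\]
Since $\int\delta=0$ and both curves have unit speed,
\begin{equation}\label{eq:tau}
 |\delta|\le C\tau,\quad\int\tau^2\le C\D,\quad
 \gc'\cdot\delta'=-\tfrac12|\delta'|^2,\quad
 \int\gc\cdot\delta=\int\gc'\cdot\delta'=O(\D).
\end{equation}
We call $\g$ \emph{nearly circular} if $\|\delta'\|_\infty\le\frac12$. Otherwise
$\D\ge c$, because $|\delta''|\le2/b$. The following lemma is proved in
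Appendix~\ref{app}.

\begin{lem}\label{lem:frame}
There is a frame $N$ with the following properties, in which
$\vk:=-N^\top\g''-e$, $\eta:=N^\top\g-e$ and $p:=N_\circ^\top\delta'$.
\begin{itemize}
\item[(a)] $|N-N_\circ|+|\Omega|+|\eta|+|\eta'|\le C\tau$.
\item[(b)] $|N_\circ^\top N-I|+|\eta-N_\circ^\top\delta|+|\vk+p'|\le C\tau^2$.
\item[(c)] Every non-constant monomial in the components of $\vk$ and $\eta$, of
degree at most one in $\vk$ and at most two in $\eta$, has integral $O(\D)$ over
$\T$.
\end{itemize}
\end{lem}

We use this frame from now on. Note that $h=\rho+\vk\cdot y$. The function $\vk$
is bounded, but it need not be small when $\D$ is.

\subsection{The local estimate}
Let $0<\eps<b/16$ and $a\le\eps/48$. Choose a radial $\chi\in C_0^\infty(B_\eps)$
with $0\le\chi\le1$ and $\chi=1$ on $B_{\eps/2}$. Normalize $U$ so that
$\nu_\circ:=U\mu_{\gc}$ is a probability measure. We treat two choices of
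parameters at once:
\[
 \text{(I)}\quad K=k,\ \vartheta=1;\qquad\qquad
 \text{(II)}\quad K>k,\ \vartheta=0,\ n\in\{3,4\}.
\]
Define
\[
 W:=G_K*\nu_\circ,\quad Z:=U-W,\quad v:=\chi W,\quad u_2:=(1-\chi)W,\quad
 F:=(-\Delta+K^2)u_2 .
\]
Thus $Z\ge0$, and $Z=0$ in case (I). The function
$F=2\nabla\chi\cdot\nabla W+W\Delta\chi$ is supported at distance at least
$\eps/3$ from $\operatorname{supp}\nu_\circ$. The decay of $G_K$ and its
derivatives gives
\begin{equation}\label{eq:F}
 \|F\|_{C^2}\le C_\eps\mathrm e^{-K\eps/4}\qquad\text{for all }K>0 .
\end{equation}
On $\T\times B_\eps$ put $g:=1-\frac\vartheta2\,\eta(s)\cdot y$ and $f:=gv+Z$.
The functions $g,h,\rho$ take values in $[\frac12,\frac32]$ there. The test
function is
\[
 u:=u_1+u_2,\qquad u_1(x):=\Bigl(\sum_{X(s,y)=x}(gv)(s,y)^2\Bigr)^{1/2}.
\]
So $u_1$ follows the curve, while $u_2$ stays where it was for the circle. Let
$\nu$ be the image under $X$ of $fh\dd s\dd\mu_\bot$, and put
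\[
 M:=\iint f^2h\dd s\dd\mu_\bot,\qquad J:=\fre_K[u]-2\int u\dd\nu+M .
\]
Expanding $(\psi\circ X-f)^2\ge0$ shows that
\begin{equation}\label{eq:lin}
 \frh_\g[\psi]+k^2\|\psi\|^2\le\fre_k[\psi]-2\int\psi\dd\nu+M
 \qquad\text{for real }\psi\in H^1(\R^n).
\end{equation}
Below, $\|v\|$ is the norm in $L^2(B_\eps)$ and $\|Z\|_{1,\infty}$ is the norm in
$W^{1,\infty}(B_\eps)$.

\begin{prop}\label{prop:local}
With $C$ independent of $\eps$, $K$ and the profile,
\[
 J\le\int Z\dd\nu_\circ+\D\Bigl[\Bigl(-\frac\pi2\vartheta+C(\eps+1-\vartheta)\Bigr)
 \|v\|^2+C\|F\|_{C^2}\|v\|+Ca\|Z\|_{1,\infty}\Bigr].
\]
\end{prop}
\begin{proof}
\emph{Step 1: decomposition.}
Locally $u_1$ is the Euclidean norm of a finite vector of $H^1$-functions. Hence
$u_1\in H^1(\R^n)$, and by \eqref{eq:X}
\begin{gather*}
 \fre_K[u_1]\le\iint h\bigl(|\nabla_y(gv)|^2+K^2g^2v^2\bigr)\dd y\dd s+T,\\
 T:=\iint h^{-1}|(\partial_s-\Omega y\cdot\nabla_y)(gv)|^2\dd y\dd s .
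\end{gather*}
Since $\int WF\dd x=\int u_2\dd\nu_\circ=0$, we have
\begin{equation}\label{eq:u2}
 \fre_K[u_2]=-\iint\rho vF\dd y\dd s,\qquad
 \fre_K[u]=\fre_K[u_1]+2\int u_1F\dd x+\fre_K[u_2].
\end{equation}
Moreover, $u\circ X\ge gv$ and $f\ge0$ give
$M-2\int u\dd\nu\le\iint(Z^2-g^2v^2)h\dd s\dd\mu_\bot$. The function $v$ is a
weak solution of
\begin{equation}\label{eq:v}
 -\rho^{-1}\operatorname{div}_y(\rho\nabla_yv)+K^2v=(v+Z)\mu_\bot-F .
\end{equation}
For fixed $s$ we test this with $hg^2v$ and use
$|\nabla(gv)|^2=\nabla v\cdot\nabla(g^2v)+v^2|\nabla g|^2$. In both cases (I) and
(II), $g^2vZ+Z^2=ZU$ on $\overline{B_a}$. The result is
\begin{equation}\label{eq:J}
 J\le\iint v^2P\dd y\dd s+\iint hZU\dd\mu_\bot\dd s+T+R,
\end{equation}
where
\begin{gather*}
 P:=h|\nabla_yg|^2-\tfrac12\operatorname{div}_y(g^2\Xi),\qquad
 \Xi:=-\rho\nabla_y\frac h\rho=\frac{\vk\cdot y}\rho\,e-\vk,\\
 R:=2\int u_1F\dd x-\iint(hg^2+\rho)vF\dd y\dd s .
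\end{gather*}
By Lemma~\ref{lem:frame}(c), the second term in \eqref{eq:J} equals
$(1+O(a\D))\int Z\dd\nu_\circ$.

\emph{Step 2: the main term.}
The function $P$ is a linear combination of the monomials in
Lemma~\ref{lem:frame}(c), whose coefficients are fixed smooth functions of $y$.
Hence $\int P\dd s=O(\D)$ and
\[
 \int P(s,y)\dd s=\int P(s,0)\dd s+O(\eps\D).
\]
For $\vartheta=1$, the identity $(e+\vk)\cdot(e+\eta)=-\g''\cdot\g$ yields
\[
 P(s,0)=\tfrac14|\eta|^2-\tfrac12\vk\cdot(e+\eta)
 =\tfrac14(|N^\top\g|^2-1)+\tfrac12(1+\g''\cdot\g).
\]
The last bracket has integral zero, and $|N^\top\g|\le|\g|$. So
$\int P(s,0)\dd s\le-\frac\pi2\D$.

\emph{Step 3: the longitudinal term.}
Let $\nabla_\theta$ be the gradient on the unit sphere with respect to
$\theta=y/|y|$. As $\Omega$ is antisymmetric, Lemma~\ref{lem:frame}(a) gives
\[
 T\le C\D\bigl(\eps^2\|v\|^2+\|\nabla_\theta v\|^2\bigr).
\]
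On $H_0^1(B_\eps)$ consider
$q[\psi]:=\int(|\nabla\psi|^2+K^2\psi^2)\dd y-\int\psi^2\dd\mu_\bot$. Evaluating
the non-negative form $\frh_{\gc}+K^2$ at $\rho^{-1/2}\psi$ gives
$q[\psi]\ge\int\psi^2/(4\rho^2)\dd y\ge0$. For smooth $\psi$, apply $q\ge0$ to
the radial functions $y\mapsto\psi(|y|\theta)$ and average over $\theta$. This
shows that
\[
 q[\psi]\ge\eps^{-2}\|\nabla_\theta\psi\|^2 ,
\]
and the inequality extends to $H_0^1(B_\eps)$ by density. By \eqref{eq:v}, the
function $\phi=\sqrt\rho\,v$ solves
\[
 (-\Delta_y+K^2-\mu_\bot)\phi=\frac\phi{4\rho^2}+\sqrt\rho\,(Z\mu_\bot-F).
\]
Let $\Pi$ subtract from a function its spherical mean. It is a projection,
symmetric with respect to $q$ and in $L^2(\mu_\bot)$. Testing the equation with
$\Pi\phi$ gives
\[
 \eps^{-2}\|\nabla_\theta\phi\|^2\le q[\Pi\phi]
 \le C\|v\|^2+C\|F\|_{C^2}\|v\|+\int\Pi(\sqrt\rho Z)\,\phi\dd\mu_\bot .
\]
The last term is at most $Ca\|Z\|_{1,\infty}$, because $0\le v\le U$ and
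$\nu_\circ$ has mass one. Hence
\[
 T\le C\eps^2\D\bigl(\|v\|^2+\|F\|_{C^2}\|v\|+a\|Z\|_{1,\infty}\bigr).
\]

\emph{Step 4: the cut-off term.}
We claim that $|R|\le C\D\|F\|_{C^2}\|v\|$. If $\g$ is not nearly circular, this
follows from $\D\ge c$ and $\|u_1\|\le C\|v\|$. If it is, then
$|\g(s)-\g(s')|\ge(\frac2\pi-\frac12)|s-s'|\ge\frac18|s-s'|$. Since $16\eps<b$,
Lemma~\ref{lem:foot}(iii) shows that $X$ is injective on $\T\times B_\eps$. Thus
$\int u_1F\dd x=\iint hgv\,F(X)\dd y\dd s$. At the point $X_\circ(s,y)$ the
gradient of $F$ is $N_\circ\nabla_yF$. By Taylor's formula and
Lemma~\ref{lem:frame}(a),(b),
\[
 F(X(s,y))=F(y)+\nabla_yF(y)\cdot\eta(s)+O(\|F\|_{C^2}\tau^2).
\]
Up to an admissible error, $R$ therefore equals
\[
 \iint v\bigl[(2hg-hg^2-\rho)F+2hg\,\eta\cdot\nabla_yF\bigr]\dd y\dd s .
\]
The bracket is a combination of the monomials in Lemma~\ref{lem:frame}(c), which
proves the claim. Inserting Steps 2--4 into \eqref{eq:J} finishes the proof.
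\end{proof}

\subsection{The long-range estimate}
For a kernel $G$ write $G[\nu]:=\iint G(x-x')\dd\nu(x)\dd\nu(x')$.

\begin{prop}\label{prop:long}
Consider case {\rm(II)} with $k\le k_0$ and $K\ge k_0+1$. There is
$c_0=c_0(n,k_0)>0$ such that, for $a\le c$,
\[
 \|Z\|_{1,\infty}\le C_K,\qquad
 (G_k-G_K)[\nu]\ge\int Z\dd\nu_\circ+(2c_0-C_K\sqrt a)\,\D .
\]
\end{prop}
\begin{proof}
\emph{Step 1: the kernel.}
By \eqref{eq:G}, $(G_k-G_K)(x)=\varphi(|x|^2)$ with $\varphi$ positive,
decreasing and convex. From
$\mathrm e^{-k_0^2t}-\mathrm e^{-(k_0+1)^2t}\le\mathrm e^{-k^2t}-\mathrm e^{-K^2t}\le K^2t$
we obtain, for $0<\ell\le3$,
\[
 c_0\le\omega:=-\varphi'(\ell^2)\le C_K\ell^{-2},\qquad
 \varphi(\ell^2)\le C_K(1+|\log\ell|).
\]
For a function $\psi$ of $(\sigma,y)$ write
$[\psi]:=\psi(\sigma,y)-\psi(\sigma+t,y')$, where $|t|\le\pi$. We use the bounds
above with
\[
 \ell^2:=|[X_\circ]|^2=|y-y'|^2+4\rho\rho'\sin^2(t/2),\qquad\rho':=1+y_1'.
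\]
This quantity is comparable to $|y-y'|^2+t^2$, and
$|\nabla_y\ell^2|\le C(|y-y'|+t^2)$. Hence
\begin{equation}\label{eq:om}
 \int\bigl(\varphi(\ell^2)+\omega|\nabla_y\ell^2|+\omega\ell^{3/2}\bigr)\dd t\le C_K .
\end{equation}
In the coordinates $X_\circ$ we have $\nu_\circ=\mathrm d\sigma\otimes\nu_\bot$,
where $\nu_\bot=\rho U\mu_\bot$ has mass $1/2\pi$ and no atoms. Since
$Z(y)=\iint\varphi(\ell^2)\dd t\dd\nu_\bot(y')$, the bound on $Z$ follows.

\emph{Step 2: matching the two tubes.}
By Lemma~\ref{lem:frame}(b), the mean $\bar\vk$ of $\vk$ is $O(\D)$, and
$\vk-\bar\vk$ has a periodic primitive $\xi$ with $|\xi|\le C\tau$. For
$|y|\le a$ put
\[
 \bar h:=\rho+\bar\vk\cdot y,\qquad\sigma(s,y):=s+\xi(s)\cdot y/\bar h .
\]
Then $\partial_s\sigma=h/\bar h$ and $|\sigma-s|\le Ca\tau(s)$, and
$(s,y)\mapsto(\sigma,y)$ is uniformly bi-Lipschitz. Define $\zeta$ by
\[
 X(s,y)=X_\circ(\sigma,y)+\delta(\sigma)+\zeta(\sigma,y).
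\]
In case (II) we have $f=U$ on $\overline{B_a}$. Also
$h\dd s=\bar h\dd\sigma$ and $\bar h\ge(1-Ca\D)\rho$. Therefore
\begin{equation}\label{eq:push}
 \nu\ge(1-Ca\D)\,\tilde\nu,
\end{equation}
where $\tilde\nu$ is the image of $\mathrm d\sigma\otimes\nu_\bot$ under
$X_\circ+\delta+\zeta$.

The derivatives of $X(s,y)-X_\circ(\sigma(s,y),y)$ in $s$ and in $y$ are
\[
 h\g'(s)+N\Omega y-\frac{\rho h}{\bar h}\gc'(\sigma)\qquad\text{and}\qquad
 N(s)-N_\circ(\sigma)-\rho\gc'(\sigma)(\nabla_y\sigma)^\top .
\]
Both are $O(\tau(s))$. So $\|\nabla\zeta(\cdot,y)\|_{L^2(\T)}\le C\sqrt\D$. As
$\zeta(\cdot,0)=0$, we obtain, in $L^2(\mathrm d\sigma)$,
\begin{equation}\label{eq:z1}
 \|[\zeta]\|\le C\sqrt\D\min\{a,\ell\},\qquad\|[\delta]\|\le C\sqrt\D\,\ell .
\end{equation}
We also need the estimate
\begin{equation}\label{eq:z2}
 \Bigl|\int N_\circ(\sigma)^\top\zeta(\sigma,y)\dd\sigma\Bigr|\le Ca\D .
\end{equation}
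To see it, write
\[
 \zeta=(\delta(s)-\delta(\sigma))+(N-N_\circ)(s)y+(X_\circ(s,y)-X_\circ(\sigma,y)).
\]
After multiplication by $N_\circ(\sigma)^\top$, the second summand is
$O(a\tau^2)$ by Lemma~\ref{lem:frame}, and the third is $O(|s-\sigma|^2)$. With
$Q(s):=\int_s^{\sigma(s,y)}N_\circ^\top$, the first contributes
$\int Q'\delta\dd s=-\int Q\delta'\dd s=O(a\D)$.

\emph{Step 3: convexity.}
The tangent line inequality for $\varphi$ gives
\[
 \varphi(|[X_\circ+\delta+\zeta]|^2)\ge\varphi(\ell^2)+\omega\,(I_0-I_1-I_2-I_3),
\]
where
\[
 I_0=|[\gc]|^2-|[\g]|^2,\quad I_1=2[N_\circ y]\cdot[\delta],\quad
 I_2=2[X_\circ]\cdot[\zeta],\quad I_3=[\zeta]\cdot[2\delta+\zeta].
\]
Fix $y\ne y'$ and integrate over $\sigma$ and $t$. The weight $\omega$ is
independent of $\sigma$ and even in $t$. In terms of the Fourier coefficients of
$\g$,
\[
 \int I_0\dd\sigma=8\pi\sum_j|c_j|^2\Bigl(j^2\sin^2\frac t2-\sin^2\frac{jt}2\Bigr)\ge0 .
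\]
This is the chord inequality of \cite{Lu,ACFGH}. Since $\iint I_0=8\pi^2\D$, we
get $\iint\omega I_0\ge8\pi^2c_0\D$.

The part of $\int I_1\dd\sigma$ that is even in $t$ equals
$2(y_1+y_1')(1-\cos t)\int\gc\cdot\delta$. By \eqref{eq:tau} it follows that
$|\iint\omega I_1|\le C_Ka\D$.

The component of $[X_\circ]$ along $\gc'(\sigma)$ is odd in $t$, so
\[
 \int2\omega[X_\circ]\dd t=N_\circ(\sigma)\int\omega\nabla_y\ell^2\dd t .
\]
By \eqref{eq:om} and \eqref{eq:z2}, the term of $I_2$ containing
$\zeta(\sigma,y)$ contributes at most $C_Ka\D$ in absolute value. The same holds
for the other term, by exchanging the two points.

Finally, \eqref{eq:z1} gives $\int|I_3|\dd\sigma\le C\D\sqrt a\,\ell^{3/2}$, so
$\iint\omega|I_3|\le C_K\sqrt a\,\D$ by \eqref{eq:om}.

Integration against $\nu_\bot\otimes\nu_\bot$ now proves the assertion for
$\tilde\nu$. It passes to $\nu$ by \eqref{eq:push} and
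$\int Z\dd\nu_\circ\le C_K$.
\end{proof}

\section{The method of reflections}\label{sec:refl}

In this section the profile is as in Theorem~\ref{thm3}, and constants depend on
$n,b,w$. For $\g\in\A_b$ and a unit vector $\theta$, let $M_\theta\subset\T$ be
the set where $\theta\cdot\g$ is minimal.

Suppose that some $M_\theta$ is disconnected. Choose coordinates in which
$\g_n\ge0$ and $M_\theta=\{\g_n=0\}$. Then $\T$ splits into two closed arcs
$J_1,J_2$ with common endpoints in $M_\theta$ such that
\[
 z_j:=\int_{J_j}\g_n\dd s>0,\qquad j=1,2 .
\]
Let $x\mapsto x^*$ be the reflection in $\{x_n=0\}$. The \emph{flip} $\tilde\g$
equals $\g$ on $J_1$ and $\g^*$ on $J_2$. Since $\g_n=\g_n'=0$ at the endpoints,
$\tilde\g\in\A_b$. From \eqref{eq:intro},
\begin{equation}\label{eq:flipD}
 \D(\g)-\D(\tilde\g)=z_1z_2/\pi^2>0 .
\end{equation}
Let $V_j$ be the sum \eqref{eq:V} restricted to foot points in $J_j$. Almost
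everywhere, the potentials of $\g$ and $\tilde\g$ are $V_1(x)+V_2(x)$ and
$V_1(x)+V_2(x^*)$. On $\R^n_+=\{x_n>0\}$ put $Y_j(x):=V_j(x)-V_j(x^*)$.

\begin{lem}\label{lem:Y}
We have $Y_j\ge0$ and $\int_{\R^n_+}x_nY_j\dd x=\mu_\bot(\R^{n-1})\,z_j$.
\end{lem}
\begin{proof}
Let $x_n>0$, so that $|x-\g|\le|x^*-\g|$ on $\T$. A foot point $s_1\in J_j$ of
$x^*$ lies in a component $I$ of $S(x)$. Let $s_0$ be the foot point of $x$ in
$I$. Then $|x-\g(s_0)|\le|x^*-\g(s_1)|$. By Lemma~\ref{lem:foot}(i),(ii), $s_1$
is the unique minimum point of $|x^*-\g|$ on $I$. In particular, $s_1\mapsto s_0$
is injective.

Suppose that $s_0\notin J_j$. Then an endpoint $s_2$ of $J_j$ lies in $I$ between
$s_0$ and $s_1$, and by convexity
\[
 |x^*-\g(s_2)|=|x-\g(s_2)|\le|x-\g(s_1)|\le|x^*-\g(s_1)| .
\]
Thus $s_2=s_1$. The reflection fixes $\g(s_2)$ and $\g'(s_2)$, so $s_2$ is also a
foot point of $x$. This forces $s_0=s_2\in J_j$, a contradiction. Hence
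$s_0\in J_j$, and the monotonicity of $w$ gives $Y_j\ge0$.

By \eqref{eq:mu} and the symmetry of the profile,
\[
 \int_{\R^n_+}x_nY_j=\int_{\R^n}x_nV_j
 =\mu_\bot(\R^{n-1})\int_{J_j}\g_n-\int y_1^2\dd\mu_\bot\int_{J_j}\g_n'' ,
\]
and the last integral vanishes.
\end{proof}

\begin{prop}\label{prop:flip}
We have $\lambda_1(\g)\le\lambda_1(\tilde\g)$. If
$\lambda_1(\tilde\g)\le\lambda_1(\gc)<0$, then
\[
 \lambda_1(\tilde\g)-\lambda_1(\g)\ge c_1\bigl(\D(\g)-\D(\tilde\g)\bigr),
 \qquad c_1=c_1(n,b,w)>0 .
\]
\end{prop}
\begin{proof}
We may assume that $\lambda_1(\tilde\g)=-K^2<0$. Split the positive normalized
ground state as $\tilde u=\phi+\psi$, with $\phi>0$ even and $\psi$ odd in $x_n$.
The two potentials have the same even part $V_0$. On $\R^n_+$ their odd parts are
$\frac12(Y_1\pm Y_2)$, with the upper sign for $\g$. For odd $\psi_1\in H^1$, the
value of the corresponding form $\frh+K^2$ at $\phi+\psi_1$ is
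\begin{equation}\label{eq:evenodd}
 q+2\int_{\R^n_+}\bigl(|\nabla\psi_1|^2+(K^2-V_0)\psi_1^2-(Y_1\pm Y_2)\phi\psi_1\bigr),
\end{equation}
where $q=\fre_K[\phi]-\int V_0\phi^2$.

Let $\mathsf G$ be the Dirichlet resolvent of $-\Delta+K^2$ in $L^2(\R^n_+)$. Its
kernel $G_K(x-x')-G_K(x^*-x')$ is positive. Put
\[
 f:=V_0\psi+\tfrac12(Y_1-Y_2)\phi,\qquad
 \hat f:=V_0|\psi|+\tfrac12(Y_1+Y_2)\phi .
\]
The eigenvalue equation gives $\psi=\mathsf Gf$. So \eqref{eq:evenodd} with the
lower sign reads
\[
 0=q+2\int_{\R^n_+}V_0\psi^2-2(f,\mathsf Gf).
\]
Let $\hat\psi$ be the odd extension of $\mathsf G\hat f$, and let
$u=\phi+\hat\psi$. We use \eqref{eq:evenodd} with the upper sign, the inequality
$\hat\psi^2\ge2\hat\psi|\psi|-\psi^2$, and Lemma~\ref{lem:Y}. They yield
\begin{equation}\label{eq:gain}
\begin{aligned}
 \frh_\g[u]+K^2\|u\|^2&\le q+2\int_{\R^n_+}V_0\psi^2-2(\hat f,\mathsf G\hat f)\\
 &=-2\bigl(\hat f+f,\mathsf G(\hat f-f)\bigr)\le-2(Y_1\phi,\mathsf GY_2\phi)\le0 .
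\end{aligned}
\end{equation}
This proves the first assertion.

Now let $K\ge k$. Both potentials are bounded by $2\pi w(0)/b$. Hence $K\le C$ and
$\|u\|\le C$. Placing the origin at a contact point, we may assume that both
potentials are supported in the ball $\mathcal B=\{|x|\le\pi+1\}$. Denote the
potential of $\tilde\g$ by $\tilde V$. The semigroup bound
$\tilde u\le\mathrm e^{\|\tilde V\|_\infty}\mathrm e^{\Delta}\tilde u$ gives
$\|\tilde u\|_\infty\le C$. Together with $k^2\le\int\tilde V\tilde u^2$, this
shows that $\int\tilde V\tilde u\ge c$. Therefore
$\tilde u=G_K*(\tilde V\tilde u)\ge c$ on $\mathcal B$, and the same holds for
$\phi$.

Since $|x^*-x'|^2=|x-x'|^2+4x_nx_n'$, formula \eqref{eq:G} shows that the kernel
of $\mathsf G$ is at least $c\,x_nx_n'$ for $x,x'\in\mathcal B\cap\R^n_+$. By
Lemma~\ref{lem:Y}, $(Y_1\phi,\mathsf GY_2\phi)\ge c\,z_1z_2$. The second
assertion follows from \eqref{eq:gain} and \eqref{eq:flipD}.
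\end{proof}

Curves that admit no flip are described by a classical fact from the theory of
tight immersions. We include a proof.

\begin{lem}\label{lem:convex}
If $\g\in\A_b$ and all sets $M_\theta$ are connected, then $\g$ is a convex planar
Jordan curve.
\end{lem}
\begin{proof}
Identify the affine hull of $\g$ with $\R^m$. Then $m\ge2$, and for
$\theta\in\mathbb S^{m-1}$ the sets $M_\theta$ and $M_{-\theta}$ are disjoint
closed arcs, possibly points. They depend upper semicontinuously on $\theta$.

Suppose that they can be lifted to intervals $\widetilde M_\theta\subset\R$ in an
upper semicontinuous way. Consider the set of $\theta$ for which
$\widetilde M_\theta$ lies to the left of $\widetilde M_{-\theta}$, and the set
for which it lies to the right. These sets are open, they partition the sphere,
and $\theta\mapsto-\theta$ exchanges them. This contradicts the connectedness of
the sphere.

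Local lifts do exist and are unique up to $2\pi\mathbb Z$. So a global lift exists
if the sphere is simply connected, and also if $\bigcup M_\theta\ne\T$. We
conclude that $m=2$ and $\bigcup M_\theta=\T$. Thus $\g$ takes its values in the
boundary of its convex hull. If $\g(s)=\g(s')$, then $s$ and $s'$ belong to one
arc $M_\theta$. On this arc $\g$ is a unit-speed $C^1$ motion along a line, so
$s=s'$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm1}}
In the disk $|x|<1-d_-$ the ground state is $U_0I_0(k|x|)$, where $I_0$ is the
modified Bessel function. Hence $m=U_0^2$ in Proposition~\ref{prop:planar}.
Strictness follows from Lemma~\ref{lem:D}.\qed

\subsection{Proof of Theorem~\ref{thm2}}
There is nothing to prove if $\lambda_1(\gc)=0$, so let $\lambda_1(\gc)=-k^2<0$.
Fix $\eps=\eps(n,b)<b/16$ such that $C\eps\le\frac12$ in
Proposition~\ref{prop:local}, and let $a\le\eps/48$.

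\emph{Concentrated ground states.}
We first use choice (I). Let $a\le r=|y|\le\eps/24$. The part of the circular
tube with $|s'-s|\le r$ has $\nu_\circ$-measure $r/\pi$ and lies within distance
$3r$ of $X_\circ(s,y)$. Since $G_k(x)\ge c|x|^{2-n}\mathrm e^{-k|x|}$, we get
$U(y)\ge cr^{3-n}\mathrm e^{-k\eps/8}$. With \eqref{eq:F} this gives
\[
 \frac{\|F\|_{C^2}}{\|v\|}\le C\mathrm e^{-k\eps/8}
 \Bigl(\int_a^{\eps/24}r^{4-n}\dd r\Bigr)^{-1/2}.
\]
The right-hand side is below any prescribed threshold in two situations: when
$k\ge k_0$ with $k_0$ large, and when $n\ge5$ and $a$ is small. In either
situation, with $k_0$ and the bound on $a$ depending only on $n$ and $b$,
Proposition~\ref{prop:local} and \eqref{eq:lin} give
\[
 \frh_\g[u]+k^2\|u\|^2\le J\le-\tfrac12\D\|v\|^2 .
\]
We have $\|u_1\|\le C\|v\|$, and $k^2\|u_2\|^2\le C\|v\|^2$ by \eqref{eq:u2}.
Therefore $\lambda_1(\g)+k^2\le-c\min\{1,k^2\}\D$.

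\emph{Extended ground states.}
It remains to treat $n\in\{3,4\}$ and $k\le k_0$. We use choice (II) with
$K\ge k_0+1$. For $|y|\le a$ we have $|\partial_sX-\g'|\le Ca$. If $a$ is small,
then on each parameter interval of length $b/4$ the component of $X(\cdot,y)$ in
some fixed direction grows at rate at least $\frac12$. Hence $\nu$ and $\nu_\circ$
give mass at most $Cr$ to every ball of radius $r$. The kernel $G_K*G_K$ is
radially decreasing, and for $n\le4$ its integral along a ray is a finite
multiple of $K^{n-5}$. Consequently
\begin{equation}\label{eq:norms}
 \|v\|^2\le C\|G_K*\nu_\circ\|^2\le CK^{n-5},\qquad
 k^2\|G_k*\nu\|^2\le Ck^{n-3}\le C .
\end{equation}
The measure $\nu$ belongs to $H^{-1}(\R^n)$, since
$|\int\psi\dd\nu|^2\le M\int|\psi|^2\dd\mu_\g$. Completing the square and using
Proposition~\ref{prop:local}, \eqref{eq:F}, \eqref{eq:norms} and
$\|Z\|_{1,\infty}\le C_K$, we find
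\[
 G_K[\nu]\ge2\int u\dd\nu-\fre_K[u]=M-J
 \ge M-\int Z\dd\nu_\circ-(CK^{-1/2}+C_Ka)\D .
\]
Add the inequality of Proposition~\ref{prop:long}. Choosing first $K$ large and
then $a_0$ small, both in terms of $n$ and $b$, we obtain $G_k[\nu]\ge M+c_0\D$.
For $\psi=G_k*\nu$, inequality \eqref{eq:lin} now becomes
\[
 \frh_\g[\psi]+k^2\|\psi\|^2\le M-G_k[\nu]\le-c_0\D .
\]
By \eqref{eq:norms}, $\lambda_1(\g)+k^2\le-ck^2\D$.\qed

\subsection{Proof of Theorem~\ref{thm3}}
The curves in $\A_b$ with $\int\g=0$ form a compact subset of $C^1(\T;\R^n)$.
Along a convergent sequence, the second derivatives converge weak-$*$ in
$L^\infty$. Since \eqref{eq:mu} is affine in $\g''$, the map
$\g\mapsto\frh_\g[u]$ is continuous for each $u\in C_0^\infty(\R^n)$. Hence
$\lambda_1$ is upper semicontinuous. For each $c\ge0$, the maximizers of
$\lambda_1+c\D$ therefore form a non-empty compact set. Choose a maximizer $\g_c$
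with the smallest value of $\D$.

First take $c=0$. By Proposition~\ref{prop:flip} and \eqref{eq:flipD}, a flip of
$\g_0$ would be a maximizer with smaller deficit. So $\g_0$ admits no flip, and
by Lemma~\ref{lem:convex} it is planar and convex. Proposition~\ref{prop:planar}
gives $\lambda_1(\g_0)\le\lambda_1(\gc)$. Thus $\lambda_1\le\lambda_1(\gc)$ on all
of $\A_b$.

The second assertion of Proposition~\ref{prop:flip} now applies to every flip.
Take $c=\min\{c_1,\frac\pi2k^2m\}$. Flips do not decrease $\lambda_1+c\D$, so
$\g_c$ is planar and convex by the same argument.
Proposition~\ref{prop:planar} and Lemma~\ref{lem:D} give
$\lambda_1(\g_c)+c\D(\g_c)\le\lambda_1(\gc)$, which proves the theorem.\qed

\appendix
\section{Construction of the frame}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
Suppose first that $\g$ is not nearly circular. Then $\tau^2\ge\D\ge c$, so any
frame with $|N'|\le C$ has the required properties. To obtain one, solve
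$N'=-\g'(\g'')^\top N$ on $[0,2\pi]$. Then remove the holonomy, which lies in
$SO(n-1)$, by a rotation of constant speed.

Let $\g$ be nearly circular. We have $p=N_\circ^\top\g'$, $|p|\le\frac12$ and
$|p'|\le C$. Put
\[
 N:=(N_\circ-\g'p^\top)(I-pp^\top)^{-1/2}.
\]
This is a frame with $|N'|\le C$, $N-N_\circ=O(\tau)$ and
$N_\circ^\top N=(I-pp^\top)^{1/2}=I+O(\tau^2)$. Since $N_\circ'=\gc'e^\top$, we
have $N'=\gc'e^\top-\g'(p')^\top+O(\tau)$. Now $N^\top\g'=0$ and
$N^\top\gc'=-N^\top\delta'$ give $\Omega=O(\tau)$.

From $\gc=N_\circ e$ we get $\eta=N_\circ^\top\delta+O(\tau^2)$. Next,
$\g\cdot\g'=O(\tau)$, so
\[
 \eta'=(N')^\top\g=\Omega^\top N^\top\g+(\g\cdot\g')(N')^\top\g'=O(\tau).
\]
Decompose $\g''$ along $\gc'$ and its orthogonal complement. Using
$\gc'\cdot\g''=-\delta'\cdot\g''$, we obtain
$N^\top\g''=N_\circ^\top\g''+O(\tau^2)$. On the other hand,
\[
 p'=(\gc'\cdot\g')e+N_\circ^\top\g''=e+N_\circ^\top\g''+O(\tau^2).
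\]
Hence $\vk=-p'+O(\tau^2)$. This proves (a) and (b).

As for (c), we have $\int\vk=O(\D)$ and
$\int\vk_i\eta_j=\int p_i\eta_j'+O(\D)=O(\D)$. By $\int\delta=0$ and
\eqref{eq:tau}, also $\int\eta=e\int\gc\cdot\delta+O(\D)=O(\D)$. Every other
monomial contains two components of $\eta$ and is $O(\tau^2)$ pointwise.
\end{proof}

\end{document}
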